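\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\BC}{\mathrm{BCap}}
\newcommand{\one}{\mathbf 1}

\title{\bf Last passage decomposition for branching random walks\\ under optimal moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asselah, Schapira and Sousi proved that the Green potential of the branching equilibrium measure of a finite set $K\subset\Z^d$ is bounded everywhere, and bounded below on $K$. Their jumps are bounded and their offspring law has finite variance. We show that this potential is comparable to the probability of hitting $K$, uniformly in $K$ and in the starting point. We allow unbounded jumps and find the optimal tail condition, which is a weak moment of order $\max(4,d-4)$. In dimensions five to eight this condition is also necessary for every jump law. We then treat offspring laws of infinite variance, for which the Green potential is replaced by a nonlinear one. As a corollary, the stable branching capacity is comparable to a nonlinear Riesz capacity.

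\noindent MSC 2020 \emph{subject classifications.} Primary 60J80; 60G50; 31C45.
\end{abstract}

\section{Introduction}

This paper is concerned with the probability that a transient branching random walk on $\Z^d$ visits a finite set. Let $\mu\ne\delta_1$ be an offspring law with mean one and generating function $f$. Let $\theta$ be a centred irreducible jump law on $\Z^d$ with finite variance. These are standing assumptions. We write
\[
T(r)=\theta(\{a:\|a\|>r\}),\qquad Ph(x)=\sum_a\theta(a)h(x+a),\qquad P^*h(x)=\sum_a\theta(a)h(x-a),
\]
and $g=\sum_{n\ge0}P^n$, $g^*=\sum_{n\ge 0}P^{*n}$.

An \emph{adjoint} branching random walk has jump law $\theta$ and offspring law $\mu$, except that its root has offspring law $\tilde\mu(i)=\sum_{j>i}\mu(j)$. Let $(X_n)_{n\ge0}$ be the walk with kernel $P^*$ started at $x$, called the \emph{spine}. Start an independent adjoint branching random walk at each $X_n$ with $n\ge1$. The set $\cT_-^x$ of all sites visited by these walks, roots included, is the range of the \emph{past} of the invariant tree of Le Gall and Lin \cite{LGL} and Zhu \cite{Zhu1}. For finite $K\subset\Z^d$, the hitting probability, the equilibrium measure and the branching capacity are
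\[
H_K(x)=\bP(\cT_-^x\cap K\neq\emptyset),\qquad e_K(x)=\one_K(x)(1-H_K(x)),\qquad \BC(K)=\sum_xe_K(x).
\]
When $\mu$ has finite variance, let $G(x,y)$ be the mean number of vertices of the past that are at $y$, and put $G\nu(x)=\sum_yG(x,y)\nu(y)$.

For an ordinary random walk, the last passage decomposition says that the hitting probability of $K$ is the Green potential of its equilibrium measure. Let $\mu$ have finite variance and $d\ge5$. Asselah, Schapira and Sousi \cite[Theorem 1.3]{ASS} found the following substitute for nearest neighbour jumps, and noted that their proof adapts to bounded centred jumps:
\begin{equation}\tag{E}
\sup_{x\in\Z^d}Ge_K(x)\le C\quad\text{and}\quad \min_{x\in K}Ge_K(x)\ge c,\qquad\text{for all finite }K\neq\emptyset.
\end{equation}
The full analogue of the classical formula, which implies (E), is
\begin{equation}\tag{L}
c\,Ge_K(x)\le H_K(x)\le C\,Ge_K(x),\qquad\text{for all finite $K$ and all }x\in\Z^d.
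\end{equation}
Zhu \cite{Zhu1,Zhu2} estimated $H_K(x)$ when the distance from $x$ to $K$ is at least a fixed multiple of the diameter of $K$, and proved a Wiener test. Bai, Delmas and Hu \cite{BDH} obtained a rate of convergence for hitting probabilities from afar, assuming $T(r)=O(r^{-d})$. A version of (E) for high-dimensional percolation is due to Schapira \cite{Sch}.

Our first result proves (L), and identifies the tail conditions for both (E) and (L). Let $\mathbf e_1$ be the first basis vector.

\begin{theorem}\label{thm.fv}
Assume that $\mu$ has finite variance.
\begin{enumerate}
\item[(i)] If $5\le d\le8$, then (E), (L) and the condition $T(r)=O(r^{-4})$ are equivalent.
\item[(ii)] If $d\ge9$, then (L) holds when $T(r)=O(r^{4-d})$. For each $\beta\in(2,d-4)$ it fails for some $\theta$ with $T(r)\asymp r^{-\beta}$.
\item[(iii)] If $d\ge9$, then (E) implies $T(r)=O(r^{-4})$. Conversely, (E) holds when
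\begin{equation}\label{lorentz}
\sum_{j\ge0}\big(2^{4j}\,T(2^j)\big)^{\frac{d-4}{d-8}}<\infty,
\end{equation}
and in particular when $\theta$ has a finite fourth moment. Condition \eqref{lorentz} is also necessary for (E) if $\theta$ is symmetric and all but finitely many of its atoms lie in $\{\pm2^j\mathbf e_1:j\ge0\}$.
\end{enumerate}
\end{theorem}

Every tail agrees, up to a bounded dilation and constant factors, with that of a law as in the last sentence. So \eqref{lorentz} is the weakest condition on the tail that guarantees (E).

If $\mu$ has infinite variance then $G$ is infinite, and a different potential is needed. For $t\in[0,1]$ set
\[
\Phi(t)=1-\sum_i\tilde\mu(i)(1-t)^i,\qquad \psi(t)=t\Phi(t)=f(1-t)-1+t.
\]
The function $\Phi$ is increasing and concave, with $\Phi(1)=\mu(0)<1$. We extend it to $t>1$ by its tangent line at $1$, and keep $\psi(t)=t\Phi(t)$. We assume that for some $2\le p_0\le p<d/2$,
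\begin{equation}\tag{H}
C^{-1}\lambda^{1/(p_0-1)}\le\frac{\Phi(\lambda t)}{\Phi(t)}\le C\lambda^{1/(p-1)},\qquad \lambda,t\in(0,1].
\end{equation}
Finite variance corresponds to $p_0=p=2$. If $\mu([k,\infty))\asymp k^{-\alpha}$ with $1<\alpha<2$, then $\Phi(t)\asymp t^{\alpha-1}$ on $[0,1]$, and $p_0=p=\alpha/(\alpha-1)$. We call these two situations the \emph{pure power case}, with $\alpha=2$ in the first. By Potter's bounds, (H) also holds for every $\mu$ attracted to a stable law of index $\alpha\in(1,2]$ when $d>2\alpha/(\alpha-1)$, with $p_0$ and $p$ arbitrarily close to $\alpha/(\alpha-1)$.

Put $R_i=2^i$, and let $B(x,r)$ be the closed Euclidean ball in $\Z^d$. For a finite measure $\nu$ define
\[
U\nu=g^*\big[\Phi(g\nu)\big],\qquad W\nu(x)=\sum_{i\ge0}\phi_{R_i}\big(\nu(B(x,R_i))\big),\qquad\text{where }\phi_R(\kappa)=R^2\,\Phi(\kappa R^{2-d}).
\]
These are lattice versions of the Havin--Maz'ya and Wolff potentials \cite{AH}. When $\mu$ has finite variance, $U\nu\asymp G\nu$ and $W\nu(x)\asymp\sum_y(1+\|x-y\|)^{4-d}\nu(y)$.

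\begin{theorem}\label{thm.main}
Assume (H). The following estimates are uniform in finite $K\subset\Z^d$ and $x\in\Z^d$.
\begin{enumerate}
\item[(a)] If $T(r)=O(r^{-2p})$, then $We_K(x)\lesssim H_K(x)$ and $Ue_K(x)\lesssim1$.
\item[(b)] If $T(r)=O(r^{-\beta_*})$, where $\beta_*=\max(2p,d-2p_0)$, then
\[
H_K(x)\asymp Ue_K(x)\asymp We_K(x).
\]
\item[(c)] In the pure power case, $H_K\asymp We_K$ implies $T(r)=O(r^{-2p})$. For each $\beta\in(2,\beta_*)$ it fails for some $\theta$ with $T(r)\asymp r^{-\beta}$.
\end{enumerate}
\end{theorem}

The first application extends the variational characterisation of \cite[Corollary 1.4]{ASS}. We write $|\nu|$ for the total mass of $\nu$.

\begin{corollary}\label{cor.var}
Assume (H) and $T(r)=O(r^{-2p})$. Uniformly in finite nonempty $K$,
\[
\BC(K)\asymp\sup\Big\{|\nu|:\ \nu\text{ a measure on }K,\ \sum_x\psi(g\nu(x))\le|\nu|\Big\}.
\]
In the pure power case, $\BC(K)\asymp\sup\{\|g\nu\|_{\alpha}^{-p}:\nu\text{ a probability measure on }K\}$.
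\end{corollary}

The second concerns balls and Wiener sums. Let $s(r)=\Phi^{-1}(r^{-2})$.

\begin{corollary}\label{cor.ball}
Assume (H) and $T(r)=O(r^{-2p})$. For $r\ge1$ we have $\BC(B(0,r))\asymp r^{d-2}s(r)$, and $\BC(K)\gtrsim r^{d-2}s(r)$ whenever $|K|\ge r^d$. If $T(r)=O(r^{-\beta_*})$, then
\[
H_K(x)\asymp\min\Big\{1,\ \sum_{i\ge0}\phi_{R_i}\big(\BC(K\cap B(x,R_i))\big)\Big\}.
\]
\end{corollary}

The stable branching capacity was introduced by Aurillard \cite{Aur}. He obtained the asymptotics of $H_K(x)$ for fixed $K$, and the capacity of balls under a moment of order larger than $d$. He also suggested that it could be comparable to a Riesz capacity with a kernel of order $\|x\|^{2p-d}$. Corollary~\ref{cor.var} gives a comparison for all sets, but with a nonlinear capacity. The linear one is in general not comparable, see Remark~\ref{rem.segment}.

In the continuum, capacitary estimates for $\Delta u=u^\alpha$ and for the Brownian snake are due, among others, to Baras and Pierre \cite{BP}, Dhersin and Le Gall \cite{DLG}, Labutin \cite{Lab}, and Marcus and V\'eron \cite{MV}. Moments of order $4$ and $2p$ are also the known thresholds for the maximal displacement and for convergence of discrete snakes \cite{JM,LS,Mar}. We do not treat the critical dimension $d=2\alpha/(\alpha-1)$. For $d\ge9$ our conditions are optimal among conditions on the tail, but we do not characterise every individual jump law satisfying (E) or (L).

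\textbf{The method.} We use Zhu's description of hitting probabilities by a killed random walk. From \cite{ASS} we take the dyadic decomposition, the telescoping over scales, and the idea of deleting an intermediate shell of $K$ in the lower bound. Testing a semilinear equation against a cutoff is classical \cite{BP,DLG}. The main additional tool is truncation of the hitting probability $u$ of the finite tree. The function $u\wedge t$ is nearly superharmonic, and for a suitable $t$ it lies below the Newtonian potential of a measure of mass at most $2\BC(K)$. This replaces second moment arguments, and it keeps track of long jumps.

\textbf{Organisation.} Section~\ref{sec.prel} contains estimates on the random walk and the equations for hitting probabilities. Sections~\ref{sec.up} and~\ref{sec.low} bound the potential of $e_K$ from above and from below. Section~\ref{sec.opt} shows that the moment conditions are optimal, and Section~\ref{sec.cor} proves the corollaries.

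\section{Preliminaries}\label{sec.prel}

\subsection{General notation}
Constants in $\lesssim$ and $\asymp$ do not depend on sets, points or scales. We write $B_i=B(0,R_i)$ and identify measures with functions. We assume (H) throughout, and put $\gamma=1/(p-1)$, so that $\gamma(d-2)>2$.

The function $\psi$ is convex, $\Phi\le\psi'\le2\Phi$, and $\psi'\le1$ on $[0,1]$. The function $\Phi$ is subadditive. For all $t\ge0$ and $\lambda\le1$ we have $\Phi(t)\gtrsim t$ and $\lambda\Phi(t)\le\Phi(\lambda t)\lesssim\lambda^\gamma\Phi(t)$. Consequently, for $r\le R$,
\begin{equation}\label{scale}
(r/R)^{2p-2}\lesssim\frac{s(R)}{s(r)}\le(r/R)^2,\qquad \phi_R(\kappa)\lesssim(r/R)^{\gamma(d-2)-2}\phi_r(\kappa).
\end{equation}
For $R\gtrsim1$ we also have
\begin{equation}\label{scale2}
R^{2-2p}\lesssim s(R)\lesssim R^{2-2p_0},\qquad \sum_{n\ge0}\Phi\big(\kappa(R^2+n)^{1-d/2}\big)\lesssim\phi_R(\kappa).
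\end{equation}

\subsection{Random walk estimates and potentials}
Let $N_m(\nu)$ be the maximum of $\|Q\nu\|_\infty$ over all products $Q$ of $m$ factors from $\{P,P^*\}$. It is nonincreasing in $m$. We use two standard bounds \cite[Section 7]{Spi}:
\begin{equation}\label{heat}
N_m(\nu)\lesssim|\nu|(1+m)^{-d/2},\qquad \sum_{n\le CR^2}P^n(x,y)\gtrsim R^{2-d}\quad\text{if }R\ge1,\ \|x-y\|\le8R.
\end{equation}
The second follows from the local limit theorem for the lazy walk, and gives $U\nu\gtrsim W\nu$ for every $\nu$. The first gives $\sum_Eg\nu\lesssim|\nu|\sum_n\min(1,|E|n^{-d/2})\lesssim|\nu||E|^{2/d}$ for finite $E$. Hence
\begin{equation}\label{weak}
|\{g\nu\ge t\}|\lesssim(|\nu|/t)^{d/(d-2)}.
\end{equation}
By irreducibility $P^n(0,0)>0$ for some $n\ge1$. Thus $h\ge Ph\ge P^nh\gtrsim h$ for every nonnegative superharmonic $h$, and likewise for $P^*$. If $\mu$ has variance $\sigma^2<\infty$, it follows that $G=P^*g^*(I+\frac{\sigma^2}2Pg)\asymp g^*g$. In that case $\Phi(t)\asymp t$, so $G\nu\asymp U\nu$.

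Set $c_*=d^{-3/2}$.

\begin{lemma}\label{lem.jump}
Let $R\ge1$, and let $\nu$ be supported at distance at least $R$ from $x$. For a product $Q$ of $m$ factors as above,
\[
Q\nu(x)\le C|\nu|(R^2+m)^{-d/2}+\one(1\le m\le R^2)\,m\,T(c_*R)\,N_{m-1}(\nu).
\]
\end{lemma}
\begin{proof}
By \eqref{heat} we may assume $1\le m\le R^2$. Paths with a step longer than $c_*R$ contribute at most the second term. On any other path from $x$ to the support of $\nu$, one of the two halves moves some coordinate by at least $a=R/(2\sqrt d)$.

The Fuk--Nagaev inequality \cite{Nag} states that independent centred real variables $Y_k$ of total variance $v$ satisfy $\bP(\sum Y_k\ge a,\ \max Y_k\le b)\le(ev/ab)^{a/b}$. Taking $b=c_*R$, that half has probability $O((m/R^2)^{d/2})$. The other half has any prescribed displacement with probability $O(m^{-d/2})$.
\end{proof}

\begin{lemma}\label{lem.pot}
For $\nu$, $x$ and $R$ as in Lemma~\ref{lem.jump}, we have $U\nu(x)\lesssim\phi_R(|\nu|)+\mathcal E$, where $\mathcal E$ satisfies the following bounds.
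\begin{enumerate}
\item[(i)] If $\nu(B(y,r))\lesssim r^{d-4}$ for all $y$ and all $r\ge1$, then $N_m(\nu)\lesssim(1+m)^{-2}$ and $\mathcal E\lesssim R^2\Phi(T(c_*R))$.
\item[(ii)] If $T(r)=O(r^{-\beta_*})$ and $|\nu|\lesssim R^{d-2p_0}$, then $\mathcal E\lesssim\phi_R(|\nu|)$.
\item[(iii)] If $\mu$ has finite variance, then $\mathcal E\lesssim T(c_*R)\sum_{m\ge1}m^2N_{m-1}(\nu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Jensen's inequality gives
\begin{equation}\label{jensen}
U\nu(x)\le\sum_{n\ge0}\Phi\big(P^{*n}g\nu(x)\big).
\end{equation}
Lemma~\ref{lem.jump} and \eqref{scale2} now give the first assertion, with
\[
\mathcal E=\sum_{0\le n\le R^2}\Phi\Big(T(c_*R)\sum_{n\vee1\le m\le R^2}mN_{m-1}(\nu)\Big).
\]
Part (iii) is immediate.

For (i), split $\nu$ into its parts in $B(y,\sqrt m)$ and in the dyadic shells around that ball. By \eqref{heat} and Lemma~\ref{lem.jump},
\[
N_m(\nu)\le Cm^{-2}+N_{m-1}(\nu)\cdot m\sum_{k\ge0}T(c_*2^k\sqrt m).
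\]
The last factor tends to zero because $\theta$ has finite variance. Since $N_0(\nu)\lesssim1$, induction gives $N_m(\nu)\lesssim(1+m)^{-2}$. The inner sums in $\mathcal E$ then have a bounded average over $n$, and concavity of $\Phi$ finishes the proof.

For (ii), put $t=|\nu|R^{2-d}$ and $\Lambda_n=R^{d-2-\beta_*}(1+n)^{2-d/2}$. By \eqref{heat}, the $n$-th term of $\mathcal E$ is $O(\Phi(\Lambda_nt))$. Since $\Lambda_nt\lesssim1$, (H) bounds this by $C(1+\Lambda_n^{1/(p_0-1)})\Phi(t)$. If $d\le2p_0+2$, then $\Lambda_n\le1$. Otherwise $\sum_n\Lambda_n^{1/(p_0-1)}\lesssim R^{(d-2-\beta_*)/(p_0-1)}\le R^2$. In both cases $\mathcal E\lesssim R^2\Phi(t)$.
\end{proof}

For a measure supported anywhere, \eqref{jensen}, \eqref{heat} and \eqref{scale2} give $U\nu\lesssim\phi_1(|\nu|)<\infty$.

\subsection{Hitting probabilities and branching capacity}
Let $u_K(x)$ be the probability that an ordinary branching random walk started from one particle at $x$ visits $K$. Let $V_K(x)=1-b_K(x)$ be the same probability for the adjoint one. On $K$ we have $u_K=V_K=1$. Off $K$, conditioning on the first generation gives
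\begin{equation}\label{eq.u}
V_K=\Phi(Pu_K),\qquad u_K=b_KPu_K=Pu_K-\psi(Pu_K),\qquad (1-\mu(0))Pu_K\le u_K\le Pu_K.
\end{equation}
In particular $V_K\ge\Phi(u_K)$ everywhere. Define
\[
\omega_K(x)=1-H_K(x)=\bE_x\prod_{n\ge1}b_K(X_n),\qquad w_K=b_K\omega_K,\qquad q_K=1-w_K.
\]
Thus $q_K$ is the hitting probability when an adjoint tree is attached at $X_0$ as well. It equals one on $K$ and is subadditive in $K$. Since $q_K\ge P^*q_K=H_K$, we have $H_K\asymp q_K$, and we work with $q_K$ from now on.

A first moment bound gives $u_K\le g\one_K$. Therefore $g^*V_K<\infty$, and $\sum_x\psi(g\one_K(x))=\sum_KU\one_K<\infty$. It follows that $u_K=g\zeta_K$, where $\zeta_K=u_K-Pu_K$ is summable.

\begin{lemma}\label{lem.green}
Let $b:\Z^d\to[0,1]$ satisfy $g^*(1-b)<\infty$, and put $\xi(x)=\bE_x\prod_{n\ge1}b(X_n)$. Then $1-b\xi=g^*[(1-b)\xi]$. If $h=g\zeta$ with $\zeta\in\ell^1$, then $\sum\zeta=\sum\xi\,(h-bPh)$. In particular,
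\begin{equation}\label{eq.q}
q_K=g^*(V_K\omega_K),\qquad \BC(K)=\sum\zeta_K .
\end{equation}
\end{lemma}
\begin{proof}
Given the spine, mark each time $n\ge0$ independently with probability $1-b(X_n)$. There are finitely many marks, and the first identity decomposes according to the last one. Next, $h-bPh=b\zeta+(1-b)h$, and Fubini's theorem gives $\sum\xi(1-b)h=\sum\zeta(1-b\xi)$. This is the second identity. For \eqref{eq.q}, take $b=b_K$ and note that $u_K-b_KPu_K=\one_K$.
\end{proof}

\begin{lemma}\label{lem.dual}
If $h=g\zeta\ge0$ with $\zeta\in\ell^1$, then
\[
\sum\zeta\le\BC(K)+\sum_K\omega_K\,(h-1)_++\sum_{K^c}\omega_K\,\big(\zeta+\psi(Ph)\wedge Ph\big)_+.
\]
\end{lemma}
\begin{proof}
Write $u=u_K$. Let $b=0$ on $K$ and $b=1-\psi'(Pu)$ off $K$. Then $V_K\le1-b\le2V_K$, so Lemma~\ref{lem.green} applies and $\xi\le\omega_K$. Apply that lemma to $h-u$. On $K$ the function $(h-u)-bP(h-u)$ equals $h-1$. Off $K$ it equals
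\[
\zeta+\psi(Pu)+\psi'(Pu)(Ph-Pu).
\]
At any point of $[0,1]$, the tangent line to $\psi$ lies below $\psi(t)\wedge t$ for all $t\ge0$. The claim follows.
\end{proof}

Taking $h=u_A$ with $A\subset K$ shows that $\BC$ is monotone. By \eqref{eq.q}, $P^{*n}q_{\{0\}}\to0$, so $w_{\{0\}}$ is positive somewhere. Irreducibility and the bound $b_{\{0\}}\ge1-\mu(0)$ off the origin then give $\BC(\{0\})>0$.

For nonempty $A$, choose $\rho=\rho(A)$ with $\phi_\rho(\BC(A))=1$, that is,
\begin{equation}\label{rho}
\BC(A)=\rho^{d-2}s(\rho).
\end{equation}
By \eqref{scale} such a $\rho$ exists and is unique up to a bounded factor. Moreover $\rho\gtrsim1$.

The next lemma is a bound of Keller--Osserman type. See \cite{LS} for asymptotics under stronger assumptions.

\begin{lemma}\label{lem.KO}
If $T(r)=O(r^{-2p})$, then $u_K(x)\lesssim s(r)$ whenever $d(x,K)\ge r\ge1$.
\end{lemma}
\begin{proof}
By a union bound over coordinates and signs, it suffices to bound the probability that a projected walk on $\Z$, started at an integer $r\ge1$, visits $(-\infty,0]$. In this proof $P$ is the projected kernel. Let $k=2p-2$ and $\lambda\ge1$. Put $Y(x)=1$ for $x\le0$, and
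\[
Y(x)=\min\{1,\ \lambda s(r)(1+(r/x)^k)\},\qquad x\ge1.
\]
Suppose $Y(x)<1$. Use Taylor's formula for jumps of length at most $x/2$, together with the mean zero and finite variance of the jumps. This gives
\[
PY(x)-Y(x)\lesssim x^{-2}Y(x)+T(x/2)\lesssim x^{-2}Y(x),
\]
where the last step uses $s(r)r^k\gtrsim1$. The constants do not depend on $\lambda$. On the other hand $\Phi(Y(x))\gtrsim\lambda^\gamma x^{-2}$, because $k\gamma=2$.

For a large fixed $\lambda$ we therefore have $PY-Y\le\psi(Y)$ where $Y<1$. This implies $Y\ge PY-\psi(PY)$ everywhere. The map $t\mapsto t-\psi(t)$ is increasing on $[0,1]$, so induction on the number of generations bounds the hitting probability by $Y(r)\le2\lambda s(r)$.
\end{proof}

\section{The upper bound on the potential}\label{sec.up}

\subsection{Outline and notation}
Take $x=0$ and drop $K$ from the notation. Define
\[
a_i=\min_{B_{i+2}}\,(u\wedge s(R_i)),\qquad \varepsilon_i=R_i^2\Phi(a_i)\le1,\qquad M_i=\max_{B_i}w,\qquad \overline M_i=3\sum_{l\ge1}4^{-l}M_{i+l}.
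\]
The quantity $\varepsilon_i$ measures the chance that the spine is killed at scale $R_i$. We show that it forces $\overline M_i$ to grow, and that $e_K(B_i)$ is controlled by $a_i$ and $\overline M_i$. The sum defining $We_K(0)$ then telescopes.

With $\Delta_k=M_{k+1}-M_k\ge0$, we have
\begin{equation}\label{Mbar}
\overline M_i-M_{i+1}=\sum_{k\ge i+1}4^{i-k}\Delta_k=\tfrac13(\overline M_{i+1}-\overline M_i),\qquad \overline M_{i+1}\le4\overline M_i,
\end{equation}
and $w(0)\le\overline M_i\le1$.

\subsection{Estimates at one scale}
The first lemma needs only the standing assumptions on $\theta$.

\begin{lemma}\label{lem.kill}
For all $i\ge0$, we have $\varepsilon_i\overline M_i\lesssim\overline M_{i+1}-\overline M_i$.
\end{lemma}
\begin{proof}
Let $z\in B_{i+1}$ satisfy $w(z)=M_{i+1}$, and let $n=\lceil cR_i^2\rceil$ with $c$ small. By Kolmogorov's inequality, the spine started at $z$ stays in $B_{i+2}$ up to time $n-1$ with probability at least $1/2$. On that ball $V\ge\Phi(a_i)$, so $\bE_z\prod_{k<n}b(X_k)\le1-c'\varepsilon_i$. Hence
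\[
M_{i+1}=\bE_z\Big[\prod_{k=0}^{n-1}b(X_k)\,w(X_n)\Big]\le(1-c'\varepsilon_i)M_{i+1}+\sum_{k\ge i+1}\Delta_k\,\bP_z(X_n\notin B_k).
\]
Chebyshev's inequality bounds the last probability by $C4^{i-k}$. Now use \eqref{Mbar} and $\varepsilon_i\le1$.
\end{proof}

\begin{lemma}\label{lem.flux}
If $T(r)=O(r^{-2p})$, then $e_K(B_i)\lesssim R_i^{d-2}a_i\overline M_i$ for all $i\ge0$.
\end{lemma}
\begin{proof}
Write $R=R_i$, $D=B_{i+2}$, $A=K\cap B_i$ and $\tilde u=u\wedge s(R)$. We claim that
\[
\tilde u\ge\big(1-R^{-2}\wedge\mu(0)\big)P\tilde u .
\]
This is clear where $\tilde u=1\wedge s(R)$. Elsewhere $\tilde u=Pu-\psi(Pu)\ge P\tilde u-\psi(P\tilde u)$, which also gives the claim. Iterating, we get $\tilde u\gtrsim P^n\tilde u$ for $n\le CR^2$. By \eqref{heat},
\begin{equation}\label{harnack}
\sum_D\tilde u\lesssim R^da_i.
\end{equation}

Let $\tau$ be the exit time of the spine from $D$, and set
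\[
v(z)=\sum_{y\in A}\sum_{n\ge0}\bE_y\Big[\prod_{k=1}^nb_A(X_k);\ n<\tau,\ X_n=z\Big].
\]
This is the minimal nonnegative solution of $v=\one_A+\one_Db_APv$. In particular $v\le u_A\le u$. Put $\eta=\one_{D^c}Pv$. Since $b_K\le b_A$, the Markov property at $\tau$ gives
\begin{equation}\label{exit}
e_K(B_i)\le\sum\eta w\le|\eta|M_{i+1}+\sum_{k\ge i+1}\Delta_k\,\eta(B_k^c).
\end{equation}

Let $\chi(z)=\chi_0(z/R)$, where $\chi_0:\mathbb R^d\to[0,1]$ is smooth, vanishes for $\|z\|\le3$, and equals one for $\|z\|\ge4$. Since $Pv-v\ge0$ off $A$,
\[
|\eta|\le\sum\chi\,(Pv-v)=\sum_Dv\,(P^*\chi-\chi).
\]
On $B(0,2R)$ we have $P^*\chi-\chi\le T(R)\lesssim R^{-2}s(R)$, and $s(R)u\lesssim\tilde u$. Off this ball we have $P^*\chi-\chi\lesssim R^{-2}$, and $v\lesssim\tilde u$ by Lemma~\ref{lem.KO} applied to $A$. So \eqref{harnack} gives $|\eta|\lesssim R^{d-2}a_i$.

For $k\ge i+3$, in the same way,
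\[
\eta(B_k^c)\le T(R_k/2)\sum_Du\lesssim4^{i-k}R^{-2}s(R)\sum_Du\lesssim4^{i-k}R^{d-2}a_i.
\]
Insert these bounds in \eqref{exit} and use \eqref{Mbar}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}(a), and of $Ue_K\asymp We_K$}
Lemmas~\ref{lem.flux} and~\ref{lem.kill}, together with $\overline M_{i+1}\le4\overline M_i$, give
\[
\phi_{R_i}(e_K(B_i))\lesssim\varepsilon_i\overline M_i^{\,\gamma}\lesssim\overline M_i^{\,\gamma-1}(\overline M_{i+1}-\overline M_i)\lesssim\overline M_{i+1}^{\,\gamma}-\overline M_i^{\,\gamma}.
\]
Summing over $i$, we obtain
\begin{equation}\label{upper}
We_K(0)\lesssim1-w(0)^\gamma\le q_K(0).
\end{equation}
By translation invariance this holds at every point. In particular,
\begin{equation}\label{morrey}
e_K(B(y,r))\lesssim r^{d-2}s(r)\lesssim r^{d-2p_0}\quad(r\ge1),\qquad\text{and}\qquad\rho(A)\lesssim R_i\quad(\emptyset\neq A\subset B_i).
\end{equation}
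Now split $e_K$ into its parts on $B(x,1)$ and on the dyadic shells around $x$. Subadditivity of $U$ and Lemma~\ref{lem.pot}(i) give
\[
Ue_K(x)\lesssim We_K(x)+\sum_jR_j^2\Phi(R_j^{-2p})\lesssim1+\sum_jR_j^{-2\gamma}\lesssim1.
\]
This proves (a). If $T(r)=O(r^{-\beta_*})$, Lemma~\ref{lem.pot}(ii) gives instead $Ue_K\lesssim We_K$, and hence $Ue_K\asymp We_K$. \qed

\section{The lower bound on the potential}\label{sec.low}

\subsection{Preliminary estimates}
For a finite nonempty set $A$, write $\kappa=\BC(A)$ and $\rho=\rho(A)$. The first lemma needs only the standing assumptions on $\theta$.

\begin{lemma}\label{lem.trunc}
There is $c_0>0$ with the following property. Let $t=c_0s(\rho)$ and $S=\{u_A\ge t\}$. Then $A\subset S$ and $|S|\lesssim\rho^d$, and there is a measure $\nu$ such that
\[
u_A\wedge t\le g\nu,\qquad|\nu|\le2\kappa,\qquad\nu\lesssim t,\qquad\nu\le P\one_S\ \text{ off }S.
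\]
\end{lemma}
\begin{proof}
Write $u=u_A$. For the moment let $t\in(0,1]$ be arbitrary, and put $\tilde u=u\wedge t$. The set $S=\{u\ge t\}$ contains $A$, and is finite by \eqref{weak}. From \eqref{eq.u},
\[
\tilde u-P\tilde u=\nu-\one_{S^c}\psi(Pu),\qquad\text{where }\nu=\one_S(t-P\tilde u)+\one_{S^c}P(u-t)_+\ge0.
\]
Since $P^n\tilde u\to0$, we get $\tilde u\le g\nu$. Off $S$ we have $\nu\le P\one_S$ and $\nu\le Pu\lesssim t$. On $S$ we have $\nu\le t$.

The function $u-\tilde u$ has finite support, so $\sum(\tilde u-P\tilde u)=\kappa$ by \eqref{eq.q}. Therefore
\[
|\nu|=\kappa+\sum_{S^c}\psi(Pu)\le\mathcal M(t):=\kappa+C\sum\psi(u\wedge t).
\]
By dominated convergence, $\mathcal M$ is continuous and $\mathcal M(0+)=\kappa$. Apply \eqref{weak} at the levels $2^{-k}t$. Since $\psi(2^{-k}t)\lesssim2^{-k(1+\gamma)}\psi(t)$ and $1+\gamma>d/(d-2)$, this gives
\[
\mathcal M(t)-\kappa\lesssim\psi(t)\,(\mathcal M(t)/t)^{d/(d-2)}.
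\]
Suppose that $\mathcal M(t)=2\kappa$ for some $t=\lambda s(\rho)$ with $\lambda\le1$. By \eqref{rho},
\[
1\lesssim\Phi(t)(\kappa/t)^{2/(d-2)}\lesssim\lambda^{\gamma-2/(d-2)}.
\]
This is impossible for $\lambda\le c_0$ if $c_0$ is small. Since $\rho\gtrsim1$, we may also assume $c_0s(\rho)\le1$. By continuity, $\mathcal M(c_0s(\rho))<2\kappa$. Finally, \eqref{weak} gives $|S|\lesssim(\kappa/t)^{d/(d-2)}\lesssim\rho^d$.
\end{proof}

In the rest of this section we assume $T(r)=O(r^{-2p})$. Lemma~\ref{lem.KO} and \eqref{scale} then show that $S$ lies within distance $C\rho$ of $A$.

\begin{lemma}\label{lem.hit}
Let $j\ge1$, $R=R_j$, $A\subset B_{j+1}\setminus B_j$ and $x\in B_{j-1}$.
\begin{enumerate}
\item[(i)] If $T(r)=O(r^{-\beta_*})$, then $q_A(x)\lesssim\phi_R(\kappa)$.
\item[(ii)] If $\mu$ has finite variance and $d\ge9$, then $q_A(x)\lesssim\phi_R(\kappa)+R^4T(c_*R/9)\,\phi_R(\kappa)^{4/(d-4)}$.
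\end{enumerate}
\end{lemma}
\begin{proof}
If $\rho\gtrsim R$, then $\phi_R(\kappa)\gtrsim1$ and there is nothing to prove. So we may assume that $\rho/R$ is small, and then $d(x,S)\ge3R/8$. Write $T_*=T(c_*R/9)$. Off $S$ we have $V_A\lesssim\Phi(u_A)\le\Phi(g\nu)$. Hence
\[
q_A(x)\lesssim\bP_x(X\text{ visits }S)+U\nu''(x)+U\nu'(x),
\]
where $\nu''=\nu\one_{B(x,R/4)}$ and $\nu'=\nu-\nu''$.

The first term equals $g^*\nu^*(x)$, where $\nu^*\le1$ is the ordinary equilibrium measure of $S$ for the spine. Its mass satisfies
\[
t|\nu^*|\le\sum\nu^*g\nu=\sum\nu\,g^*\nu^*\le2\kappa.
\]
Thus $|\nu^*|\lesssim\rho^{d-2}$ and $N_m(\nu^*)\lesssim\min(1,\rho^{d-2}m^{-d/2})$. Summing Lemma~\ref{lem.jump} over $m$ gives
\[
g^*\nu^*(x)\lesssim(\rho/R)^{d-2}+\rho^4T_*\lesssim\phi_R(\kappa)+\rho^2\Phi(\rho^2T_*).
\]
For the last step, concavity gives $\phi_R(\kappa)=R^2\Phi(s(\rho)(\rho/R)^{d-2})\ge(\rho/R)^{d-4}$, and we use $\Phi(y)\gtrsim y$.

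For the second term, $\nu''\le P\one_S$, and only jumps of length at least $R/8$ contribute. So $\nu''\le T_*$ and $|\nu''|\lesssim\rho^dT_*$. By \eqref{heat}, $P^{*n}g\nu''\lesssim\rho^dT_*(\rho^2+n)^{1-d/2}$. Then \eqref{jensen} and \eqref{scale2} give $U\nu''(x)\lesssim\rho^2\Phi(\rho^2T_*)$. We have shown that
\begin{equation}\label{hit}
q_A(x)\lesssim\phi_R(\kappa)+\rho^2\Phi(\rho^2T_*)+U\nu'(x).
\end{equation}

In case (i), Lemma~\ref{lem.pot}(ii) gives $U\nu'(x)\lesssim\phi_R(\kappa)$. Moreover,
\[
\rho^2T_*\lesssim\rho^{2-\beta_*}(\rho/R)^{\beta_*}\lesssim s(\rho)(\rho/R)^{d-2p_0}.
\]
The lower bound in (H), with $\lambda=(\rho/R)^{2p_0-2}$, yields
\[
\rho^2\Phi\big(s(\rho)(\rho/R)^{d-2p_0}\big)\lesssim R^2\Phi\big(s(\rho)(\rho/R)^{d-2}\big)=\phi_R(\kappa).
\]
This proves (i).

In case (ii), $N_m(\nu')\lesssim\min(\rho^{-2},\rho^{d-4}m^{-d/2})$. So Lemma~\ref{lem.pot}(iii) gives $U\nu'(x)\lesssim\phi_R(\kappa)+\rho^4T_*$. Since $\phi_R(\kappa)\asymp(\rho/R)^{d-4}$, the claim follows from \eqref{hit}.
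\end{proof}

The next proposition says that a distant part of $K$ which is unlikely to be hit cannot screen the inner part.

\begin{proposition}\label{prop.screen}
There are $\ell\ge2$ and $\delta,c>0$ such that, for every finite $K$ and every $i\ge0$,
\[
\max_{B_{i+\ell-1}}q_{K\setminus B_{i+\ell}}\le\delta\quad\Longrightarrow\quad e_K(B_{i+\ell})\ge c\,\BC(K\cap B_i).
\]
\end{proposition}
\begin{proof}
Let $A=K\cap B_i$, which we may assume nonempty, and $F=K\setminus B_{i+\ell}$. Fix $c_1\le1/2$ such that $\Phi(c_1y)\le\Phi(y)/4$ for all $y$. We apply Lemma~\ref{lem.dual} to $h=u_F+c_1u_A$.

On $K$, the inequality $h>1$ forces $u_F>1/2$. Hence $(h-1)_+\lesssim V_F(u_A\wedge u_F)$. Off $K$, write $y=Pu_A$ and $z=Pu_F$. Then
\begin{align*}
\zeta+\psi(Ph)&=\psi(z+c_1y)-\psi(z)-c_1\psi(y)\\
&\le c_1y\big(2\Phi(z+c_1y)-\Phi(y)\big)\le c_1y\big(2\Phi(z)-\tfrac12\Phi(y)\big).
\end{align*}
By (H), the right side is positive only if $y\lesssim z$. Its positive part is therefore at most $C\Phi(z)(y\wedge z)\lesssim V_F(u_A\wedge u_F)$. Since $\omega_K\le\omega_F$, we have $e_K(F)\le\BC(F)$, and Lemma~\ref{lem.dual} gives
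\begin{equation}\label{screen}
e_K(B_{i+\ell})\ge\BC(K)-\BC(F)\ge c_1\kappa-C\sum\omega_FV_F\,(u_A\wedge u_F).
\end{equation}

Take $t$, $S$ and $\nu$ from Lemma~\ref{lem.trunc}. By \eqref{morrey}, $\rho\lesssim R_i$, so $t\gtrsim s(R_i)$. Every site is at distance at least $R_{i+\ell-2}$ from $A$ or from $F$. For large $\ell$, Lemma~\ref{lem.KO} thus gives $u_A\wedge u_F\le t$ everywhere, and so $u_A\wedge u_F\le g\nu$. For large $\ell$ we also have $S\subset B_{i+\ell-2}$. By \eqref{eq.q}, the sum in \eqref{screen} is at most
\[
\sum\nu\,q_F\le2\kappa\delta+\nu(B_{i+\ell-1}^c)\le2\kappa\delta+|S|\,T(R_{i+\ell-2})\lesssim(\delta+4^{-\ell})\kappa .
\]
The last step uses $\kappa\gtrsim\rho^{d-2p}$. Choose $\ell$ large and $\delta$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}(b), and sufficiency in Theorem~\ref{thm.fv}}
We treat two cases together. In the first, $T(r)=O(r^{-\beta_*})$, and we put $\Omega(y)=y$. In the second, $\mu$ has finite variance, $d\ge9$ and \eqref{lorentz} holds, and we put $\Omega(y)=y+y^{4/(d-4)}$.

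Let $y_i=\phi_{R_i}(\BC(K\cap B_i))$. Sum Lemma~\ref{lem.hit} over shells. In the second case use H\"older's inequality with exponents $\frac{d-4}{d-8}$ and $\frac{d-4}4$. We obtain
\begin{equation}\label{outer}
\max_{B_{k-1}}q_{K\setminus B_k}\le C_1\,\Omega\Big(\sum_{j>k}y_j\Big),\qquad k\ge1.
\end{equation}
The conclusion of Proposition~\ref{prop.screen} implies, for a fixed constant $C_2$, that
\begin{equation}\label{induct}
y_i\le C_2\,\phi_{R_{i+\ell}}(e_K(B_{i+\ell})).
\end{equation}
Choose $\delta_1>0$ with $C_1\Omega(C_2\delta_1)\le\delta$, and suppose that $We_K(0)\le\delta_1$.

We prove \eqref{induct} for all $i\ge0$ by downward induction. It holds for large $i$, because $K\setminus B_{i+\ell}$ is then empty. If it holds for all indices larger than $i$, then $\sum_{j>i+\ell}y_j\le C_2\delta_1$. By \eqref{outer}, the hypothesis of Proposition~\ref{prop.screen} is satisfied, and so \eqref{induct} holds for $i$. Summing over $i$ gives
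\begin{equation}\label{wiener}
We_K(0)\le\delta_1\quad\Longrightarrow\quad\sum_{i\ge0}y_i\le C_2We_K(0).
\end{equation}

If $K$ meets $B_1$, then $y_1\gtrsim1$. After decreasing $\delta_1$, this is excluded by \eqref{wiener}. So \eqref{outer} with $k=1$ gives
\[
q_K(0)\lesssim\Omega(We_K(0)).
\]
This inequality is trivial when $We_K(0)>\delta_1$. It therefore holds for all $K$ and, by translation, at every point.

In the first case, together with Section~\ref{sec.up}, this proves Theorem~\ref{thm.main}(b). With $p_0=p=2$ it proves (L) whenever $T(r)=O(r^{-\max(4,d-4)})$. In the second case it gives $Ge_K\gtrsim We_K\gtrsim1$ on $K$. Together with Theorem~\ref{thm.main}(a), this proves (E). \qed

\section{Optimality of the moment conditions}\label{sec.opt}

\subsection{Preliminary estimates}
In this section we are in the pure power case, and $\theta$ satisfies only the standing assumptions. The counterexamples consist of small balls placed where the long jumps from the origin land. For a finite set $F$, put
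\[
\Theta_i=\min_{B_{i+2}}P\one_F,\qquad Z_i=R_i^2\Phi(R_i^2\Theta_i).
\]

\begin{lemma}\label{lem.source}
There is $i_*$ such that $w_F(0)\sum_{i\ge i_*}(1\wedge Z_i)\lesssim q_F(0)$ for every finite $F$.
\end{lemma}
\begin{proof}
Let $R=R_i$ be large, and put $t=s(R)$, $u=u_F$ and $\tilde u=u\wedge t$. Where $u<t$ we have $\Phi(Pu)\lesssim R^{-2}$, so
\[
\tilde u\ge(1-CR^{-2})Pu\ge(1-CR^{-2})\big(P\tilde u+\tfrac12P\one_F\big).
\]
Where $u\ge t$ we have $\tilde u\ge(1-R^{-2})P\tilde u+R^{-2}t$. Thus, everywhere,
\[
\tilde u\ge(1-CR^{-2})P\tilde u+c\,(\Theta_i\wedge R^{-2}t)\,\one_{B_{i+2}}.
\]
Iteration and \eqref{heat} give $a_i\gtrsim(R^2\Theta_i)\wedge t$, in the notation of Section~\ref{sec.up} for the set $F$. Hence $\varepsilon_i\gtrsim1\wedge Z_i$. Now sum Lemma~\ref{lem.kill} over $i$.
\end{proof}

\begin{lemma}\label{lem.nec}
Assume either that $H_K\asymp We_K$ for all $K$, or that $\mu$ has finite variance and (E) holds. Then there are $j_0$, $\delta>0$ and $C$ with the following property. Let $J$ be a finite set of integers at least $j_0$. Let $R_j\le\|z_j\|\le2R_j$ and $1\le r_j\le R_j/4$ for $j\in J$, with
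\[
\sum_{j\in J}(r_j/R_j)^{\gamma(d-2p)}\le\delta .
\]
Then the set $F=\bigcup_{j\in J}B(z_j,2r_j)$ satisfies $\sum_{i\ge i_*}Z_i\le C$.
\end{lemma}
\begin{proof}
Either assumption gives $We_K\lesssim1$, and hence $e_K(B(y,r))\lesssim r^{d-2p}$. Take $K=F\cup\{0\}$. The relevant potential, $We_K(0)$ or $Ge_K(0)$, is bounded below by a positive constant. By subadditivity it is at most a constant times
\[
\Phi(e_K(0))+\sum_{j\in J}(r_j/R_j)^{\gamma(d-2p)}+\sum_{j\ge j_0}R_j^2\,T(c_*R_j/2).
\]
The last sum is needed only for $G$, where we use Lemma~\ref{lem.pot}(i). It tends to zero as $j_0\to\infty$, since $\theta$ has finite variance. So for small $\delta$ and large $j_0$ we get $e_K(0)\gtrsim1$. Then $w_F(0)\ge(1-\mu(0))e_K(0)\gtrsim1$, and Lemma~\ref{lem.source} gives $\sum_{i\ge i_*}(1\wedge Z_i)\lesssim1$.

Finally, $Z_{i-1}\ge Z_i/16$ and $Z_{i_*}\lesssim1$. A very large value of $Z_i$ would thus produce many terms equal to one in the last sum. So the $Z_i$ are uniformly bounded, and the claim follows.
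\end{proof}

For such a set $F$, note that
\begin{equation}\label{Theta}
\Theta_i\ge\theta\Big(\bigcup_{j:\,r_j\ge R_{i+2}}B(z_j,r_j)\Big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm.main}(c), and necessity in Theorem~\ref{thm.fv}}

\emph{The weak moment of order $2p$.} Apply Lemma~\ref{lem.nec} to a single ball, with $r_j=\delta'R_j$ for a small fixed $\delta'$. Take the largest $i$ with $R_{i+2}\le r_j$. For large $j$, the bound $Z_i\le C$ and \eqref{Theta} give $\theta(B(z_j,r_j))\lesssim R_j^{-2p}$. A bounded number of these balls covers the shell $\{R_j\le\|a\|\le2R_j\}$. Hence $T(r)=O(r^{-2p})$.

This proves the first assertions of Theorem~\ref{thm.main}(c) and Theorem~\ref{thm.fv}(iii). It also completes Theorem~\ref{thm.fv}(i).

\emph{Condition \eqref{lorentz}.} Let $\mu$ have finite variance and $d\ge9$. Let $\theta$ be as in the last sentence of Theorem~\ref{thm.fv}(iii), and assume (E). Take $z_j=2^j\mathbf e_1$. Lemma~\ref{lem.nec} and \eqref{Theta} give
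\[
\sum_jr_j^4\,\theta(z_j)\le C\qquad\text{whenever}\qquad\sum_j(r_j/R_j)^{d-4}\le\delta,
\]
for finitely supported $r_j\ge0$ and small $\delta$. Indeed, the indices with $j<j_0$ or $r_j<R_{i_*+2}$ contribute a bounded amount, and the others contribute $O(\sum_{i\ge i_*}R_i^4\Theta_i)$.

View $((r_j/R_j)^4)_j$ as an element of $\ell^{(d-4)/4}$. By duality, $(2^{4j}\theta(z_j))_j$ belongs to $\ell^{(d-4)/(d-8)}$. For large $j$ we have $T(2^j)=2\sum_{k>j}\theta(z_k)$, and \eqref{lorentz} follows by Young's inequality.

\emph{The exponent $d-2p$.} Given $\beta>2$, let $\theta$ put mass $c2^{-\beta j}$ on $\pm z_j$ for $j\ge1$, and spread the remaining mass uniformly over the neighbours of the origin. Then $T(r)\asymp r^{-\beta}$. For $K=\{z_j\}$,
\[
q_K(0)\ge V_K(0)\ge\Phi(\theta(z_j))\gtrsim R_j^{-\beta\gamma},\qquad We_K(0)\lesssim R_j^{-(d-2p)\gamma}.
\]
So $H_K\asymp We_K$ fails if $\beta<d-2p$. We have already seen that it fails if $\beta<2p$. This completes Theorem~\ref{thm.main}(c).

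The function $G$ may be much larger than $\|x-y\|^{4-d}$ for these laws, so Theorem~\ref{thm.fv}(ii) needs one more step. Let $\mu$ have finite variance, $d\ge9$ and $\beta<d-4$, and suppose that (L) holds. Take $K=B(z_j,2r)$ with $r=R_{i+2}$, $i\ge i_*$, and $j$ large. By Lemma~\ref{lem.source} and \eqref{Theta},
\[
q_K(0)\gtrsim1\wedge r^4R_j^{-\beta}.
\]
By Lemma~\ref{lem.pot}(i) and \eqref{heat}, $N_m(e_K)\lesssim\min(m^{-2},r^{d-4}m^{-d/2})$. So Lemma~\ref{lem.pot}(iii) gives
\[
Ge_K(0)\lesssim(r/R_j)^{d-4}+r^2R_j^{-\beta}.
\]
Letting $j\to\infty$ in (L), we find $r^4\lesssim r^2$. This is false for large $r$, and the proof of Theorem~\ref{thm.fv} is complete. \qed

\section{Proofs of the corollaries}\label{sec.cor}

\begin{proof}[\bf Proof of Corollary~\ref{cor.var}]
For every finite measure $\nu$ we have $\sum\psi(g\nu)=\sum\nu\,U\nu$. Theorem~\ref{thm.main}(a) therefore gives $\sum\psi(ge_K)\lesssim\BC(K)$. Since $\psi(\lambda t)\lesssim\lambda^{1+\gamma}\psi(t)$, a small fixed multiple of $e_K$ is admissible in the first supremum. In the pure power case $\psi(t)\gtrsim t^\alpha$, and $\nu=e_K/\BC(K)$ satisfies $\|g\nu\|_\alpha^{-p}\gtrsim\BC(K)$. This proves both upper bounds on $\BC(K)$.

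Conversely, let $\nu$ be supported on $K$, and apply Lemma~\ref{lem.dual} to $h=\lambda g\nu$. Off $K$ we have $Ph=h$, and everywhere $(h-1)_+\lesssim\psi(h)\wedge h$. Hence
\[
\lambda|\nu|\le\BC(K)+C\sum\big(\psi(h)\wedge h\big).
\]
If $\nu$ is admissible and $\lambda\le1$, the last sum is $O(\lambda^{1+\gamma}|\nu|)$. A small fixed $\lambda$ gives $\BC(K)\gtrsim|\nu|$. In the pure power case the sum is $O(\lambda^\alpha\|g\nu\|_\alpha^\alpha)$. For a probability measure $\nu$ we take $\lambda=c\|g\nu\|_\alpha^{-p}$ with $c$ small.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor.ball}]
Lemma~\ref{lem.trunc} gives $|K|\lesssim\rho(K)^d$. With \eqref{rho} and \eqref{scale}, this proves the lower bounds on the capacity. The upper bound for balls is \eqref{morrey}.

For the last assertion take $x=0$. Since $e_K(B_i)\le\BC(K\cap B_i)$, we have $H_K(0)\lesssim We_K(0)\le\sum_iy_i$. If $We_K(0)\le\delta_1$, the reverse bound is \eqref{wiener} combined with \eqref{upper}. Otherwise $H_K(0)\gtrsim1$ by \eqref{upper}.
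\end{proof}

\begin{remark}\label{rem.segment}
Take the pure power case with $\alpha=3/2$ and $d=7$, so that $p=3$, and let $\theta$ have finite support. Let $K$ be a segment of $n\ge2$ points. For a probability measure $\nu$ on $K$, cut $K$ into intervals $I$ of length $R_j$ at each scale. Convexity gives
\[
\|g\nu\|_{3/2}^{3/2}\asymp\sum\nu\,U\nu\gtrsim\sum\nu\,W\nu\gtrsim\sum_{j:\,R_j\le n}R_j^{-1/2}\sum_I\nu(I)^{3/2}\gtrsim n^{-1/2}\log n.
\]
So $\BC(K)\lesssim n/(\log n)^2$ by Corollary~\ref{cor.var}. On the other hand, the uniform measure on $K$ has energy $O(n^{-1}\log n)$ for the kernel $(1+\|x\|)^{2p-d}=(1+\|x\|)^{-1}$. The linear Riesz capacity of $K$ is thus at least of order $n/\log n$.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{AH} D. R. Adams, L. I. Hedberg. \emph{Function Spaces and Potential Theory}. Springer, 1996.
\bibitem{ASS} A. Asselah, B. Schapira, P. Sousi. Local times and capacity for transient branching random walks. arXiv:2303.17572.
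\bibitem{Aur} A. Aurillard. Recurrence and capacity of stable branching random walks. arXiv:2608.30668.
\bibitem{BDH} T. Bai, J.-F. Delmas, Y. Hu. Branching capacity and Brownian snake capacity. arXiv:2402.13735.
\bibitem{BP} P. Baras, M. Pierre. Singularit\'es \'eliminables pour des \'equations semi-lin\'eaires. \emph{Ann. Inst. Fourier} 34 (1984).
\bibitem{DLG} J.-S. Dhersin, J.-F. Le Gall. Wiener's test for super-Brownian motion and the Brownian snake. \emph{Probab. Theory Related Fields} 108 (1997).
\bibitem{JM} S. Janson, J.-F. Marckert. Convergence of discrete snakes. \emph{J. Theoret. Probab.} 18 (2005).
\bibitem{Lab} D. Labutin. Wiener regularity for large solutions of nonlinear equations. \emph{Ark. Mat.} 41 (2003).
\bibitem{LS} S. P. Lalley, Y. Shao. On the maximal displacement of a critical branching random walk. arXiv:1212.2933.
\bibitem{LGL} J.-F. Le Gall, S. Lin. The range of tree-indexed random walk. arXiv:1307.5221.
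\bibitem{MV} M. Marcus, L. V\'eron. Maximal solutions for $-\Delta u+u^q=0$ in open or finely open sets. arXiv:0810.1667.
\bibitem{Mar} C. Marzouk. Scaling limits of discrete snakes with stable branching. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56 (2020).
\bibitem{Nag} S. V. Nagaev. Large deviations of sums of independent random variables. \emph{Ann. Probab.} 7 (1979).
\bibitem{Sch} B. Schapira. High-dimensional critical percolation and critical branching random walks are intersection equivalent. arXiv:2610.37133.
\bibitem{Spi} F. Spitzer. \emph{Principles of Random Walk}, second edition. Springer, 1976.
\bibitem{Zhu1} Q. Zhu. On the critical branching random walk I: branching capacity and visiting probability. arXiv:1611.10324.
\bibitem{Zhu2} Q. Zhu. On the critical branching random walk II: branching capacity and branching recurrence. Preprint, 2016.
\end{thebibliography}

\end{document}
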